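\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\tO}{\widetilde O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{Consensus in label propagation at and below average degree $\sqrt n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In label propagation, every vertex of a graph repeatedly adopts the label that is most common around it. All rounds use the same edges, which makes the process hard to follow for long. Kiwi, Lichev, Mitsche and Pra\l{}at proved that the variant known as LPA reaches consensus on $G(n,p)$ when $np\ge n^{5/8+\varepsilon}$, and they posed the problem of going below $np=n^{1/2}$.

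We prove that LPA reaches consensus asymptotically almost surely whenever $n^{1/2}\exp(-(\log n)^{1/100})\le np\ll n$, and that the winner is the label that is most frequent after the first round. We also determine the number of rounds, which is unbounded in this range. For example, it is $\log_{3/2}(\log n/\log\log n)+O(1)$ when $np=n^{1/2}$.

The proof conditions on the labels seen so far and shows that the edges between one vertex and one label class can still be resampled almost freely. This can be iterated for a growing number of rounds.
\end{abstract}

\section{Introduction and main contributions}

Label propagation is a local heuristic for detecting communities: vertices exchange labels, and those that end with the same label are declared a community. The binomial random graph $G(n,p)$ has no planted communities, so it is natural to ask when a single label survives on it.

We study the process called LPA in~\cite{KLMP}. The labels $1,\dots,n$ are first distributed by a uniformly random bijection. In each round, all vertices simultaneously switch to a most frequent label in their closed neighborhood. The smallest label wins ties in round one, and later ties are resolved uniformly at random. To our knowledge, the strongest previous result is the following. We write a.a.s.\ for ``with probability $1-o(1)$'' and $f\ll g$ for $f=o(g)$.

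\begin{theorem}[Kiwi, Lichev, Mitsche and Pra\l{}at~\cite{KLMP}]\label{thm:old}
Fix $\varepsilon\in(0,1/24)$. If $n^{5/8+\varepsilon}\le np\ll n$, then a.a.s.\ after five rounds all vertices hold the label that was most frequent after round one. This label is a.a.s.\ equal to $1$ if $np\gg n^{2/3}$, and a.a.s.\ different from $1$ if $np\ll n^{2/3}$.
\end{theorem}

Those authors expected that a much more technical version of their method would reach $np\ge n^{1/2+\varepsilon}$. They singled out crossing $n^{1/2}$ as an open problem that calls for new ideas. Our main theorem covers the expected range and crosses this barrier.

\begin{theorem}\label{thm:main}
Suppose that
\[
n^{1/2}\exp\big(-(\log n)^{1/100}\big)\le np\ll n .
\]
Then a.a.s.\ LPA reaches consensus, and the surviving label is the unique most frequent label after round one. If $np\ll n^{2/3}$, then a.a.s.\ this label is not $1$.
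\end{theorem}

We make three comments. First, the range includes $np=n^{1/2}/(\log n)^C$ for every constant $C>0$. There, most pairs of vertices have no common neighbor, so most vertices do not even see the eventual winner in round two. Second, the gain below $n^{1/2}$ is superlogarithmic but not polynomial: we do not reach $n^{1/2-\varepsilon}$. Third, our proof treats $np\le n^{0.63}$ and uses no result of~\cite{KLMP}. For larger $p$ we simply quote Theorem~\ref{thm:old}.

The bound of five rounds does not extend to the new range, as our second result shows.

\begin{proposition}\label{prop:time}
In the setting of Theorem~\ref{thm:main}, the number of rounds until consensus is a.a.s.
\[
\log_{3/2}\frac{\log n}{\log(np^2\log n)}+O(1)\quad\text{if }np^2\ge1,
\qquad
\Theta\Big(\log\log n+\frac{\log(1/(np^2))}{\log\log n}\Big)\quad\text{if }np^2<1 .
\]
\end{proposition}

\subsection{Outline of the proof}

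As in~\cite{KLMP}, we call the label classes after round one \emph{basins}, and we follow the lead of the largest basin. Its relative size is only about $(np)^{-1/2}$. We show that each round multiplies all small relative differences between leading classes by a common factor, and that the leading classes grow by a factor of the same order. Once the lead is large enough, a worst-case argument finishes the process.

The main obstacle is memory. A vertex that passes its label to many neighbors gets it back two rounds later, and this effect is much larger than the lead we are following. We prove that it acts in a simple way. Apart from a small set of vertices called seeds, leading labels keep \emph{all} their vertices, with period two. Labels that have fallen behind lose almost all the vertices they acquire afterwards.

\subsection{Technical tools}

We condition on the labels of all vertices up to the current time, and reveal only a small set of vertex pairs. The other pairs are then independent variables conditioned on a decreasing event, so Harris's inequality gives crude upper bounds. The key step is Lemma~\ref{lem:resample}. It uses these bounds to show that almost all pairs between a given vertex and a given class are irrelevant to the past, except through the earlier scores of that same label at that same vertex. This yields the probability of adopting a label with a polynomially small relative error.

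The seeds, which supply the first-round labels, have known neighborhoods. They need a separate high-moment estimate, Lemma~\ref{lem:seeds}.

\subsection{Related work}

Kothapalli, Pemmaraju and Sardeshmukh~\cite{KPS} proved consensus for $np\ge n^{3/4+\varepsilon}$ in a variant with deterministic tie-breaking. Knierim, Lengler, Pfister, Schaller and Steger~\cite{KLPSS} showed that this variant fails to reach consensus when the degree is a small power of $n$. The closest work to ours is~\cite{KLMP}. We take from it the plan of separating the two largest basins, amplifying the gap, and finishing with a union bound over labelings.

For majority dynamics with two opinions, the conjecture of Benjamini, Chan, O'Donnell, Tamuz and Tan~\cite{BCOTT} was verified at successively lower densities in~\cite{FKM,CKLT,Jaf}, and for all $np\ge n^{\varepsilon}$ by Goel and Sah~\cite{GS}. Chellig and Fountoulakis~\cite{CF} treated more than two opinions for $np\gg n^{2/3}$. Conditioning on opinion histories is central to~\cite{GS}, where it is combined with graph enumeration for a bounded number of history classes and rounds. Here both numbers are unbounded, and we use resampling instead.

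\section{Preliminaries}

\paragraph{Notation.}
By symmetry, we let $V=[n]$ and give vertex $v$ the initial label $v$. Put $L=\log n$, $d=np$, $\lambda=np^2$ and $\Gamma=\exp(L^{0.2})$. From now on, $n$ is large and $n^{1/2}\exp(-L^{0.01})\le d\le n^{0.63}$. Thus
\begin{equation}\label{eq:range}
\lambda\ge\exp(-2L^{0.01})\qquad\text{and}\qquad p\sqrt d\le n^{-0.055}.
\end{equation}
The symbol $\tO$ hides a constant power of $\Gamma=n^{o(1)}$. All implicit constants are absolute, and in particular they do not depend on time. We write w.v.h.p.\ for ``with probability $1-n^{-\omega(1)}$'', and we take union bounds over polynomially many such events without comment. The notation $r\equiv t$ means that $r$ and $t$ have the same parity.

Let $\sigma_t(u)$ be the label of $u$ at \emph{time} $t$, that is, after round $t$. \emph{Step} $t$ leads from time $t$ to time $t+1$. Let $X_t(u,b)$ be the number of vertices of $N[u]$ holding $b$ at time $t$; we call them \emph{votes}. With independent uniform variables $\xi_t(u,b)\in(0,1)$, define the \emph{scores}
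\[
Z_t(u,b)=X_t(u,b)+\xi_t(u,b),\qquad M_t(u)=\max_b Z_t(u,b).
\]
Then $\sigma_1(u)=\min N[u]$, and for $t\ge1$ we may let $\sigma_{t+1}(u)$ be the label attaining $M_t(u)$. The letter $\xi$ alone denotes a further independent uniform variable.

\paragraph{Probabilistic tools.}
These are stated in Appendix~\ref{ap:A}. For a binomial variable of mean $\mu$, upward deviations of polynomially small probability have order
\[
h(\mu)=\sqrt{\mu L}\quad\text{if }\mu\ge L,\qquad h(\mu)=L/\log(eL/\mu)\quad\text{if }\mu\le L .
\]
The function $h$ is increasing. For $\mu\ge\exp(-3L^{0.01})$ and $g\ge1$, it satisfies
\begin{equation}\label{eq:h}
h(\mu)=\Omega\big(L^{0.99}+\sqrt{\mu L}\big),\qquad
\log\Big(1+\frac{h(\mu)}{\mu}\Big)=\Theta\Big(\frac{L}{h(\mu)}\Big),\qquad
h(g\mu)=O\big(\sqrt g\,h(\mu)\big).
\end{equation}

\section{Technical overview of the induction}\label{sec:overview}

This section states the induction and derives our results from it. The remaining proofs are in Appendix~\ref{ap:B}.

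\subsection{Seeds, recruits and active labels}

Let $K=\lceil 2L/p\rceil$. The vertices of $A=[K]$ are the \emph{seeds}, and $W=V\setminus A$. A.a.s.\ only labels in $[K]$ survive round one, and ``label'' will mean an element of $[K]$. Let $S_t(b)$ and $A_t(b)$ be the sets of vertices of $W$ and of $A$ holding $b$ at time $t$. Put
\[
U_t(b)=\bigcup_{1\le r\le t,\ r\equiv t}S_r(b),\qquad R_t(b)=S_t(b)\setminus U_{t-2}(b),
\]
where sets with time index at most $0$ are empty. The vertices of $R_t(b)$ are the \emph{recruits} of $b$ at time $t$. Let $a$ maximize $|S_1(a)|$, and put
\[
s_t=|S_t(a)|,\qquad \lambda_t=ps_t,\qquad h_t=h(\lambda_t),\qquad \phi_t(b)=1-\frac{|U_t(b)|}{s_t},\qquad x_b=\phi_1(b).
\]
We will define random amplification factors $1=P_1<P_2<\cdots$. With $\zeta=L^{-0.02}$, a label $b$ is \emph{active} at time $t$ if $P_tx_b\le\zeta$. Further, put
\[
\rho_t=L^{1.1}pP_th_t,\qquad \kappa_t=L^{0.05}+n^{-0.04}h_t,\qquad k_t=L^{0.05}\kappa_t,\qquad \ell_t=\zeta h_t^2/L .
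\]
We call $t$
\[
\text{\emph{early} if }\rho_t\le n^{-0.002}d^{-2/3},\qquad
\text{\emph{regular} if }P_th_t\le\sqrt d/L^2,\qquad
\text{\emph{moderate} if }\rho_t\le n^{-0.05}.
\]
By~\eqref{eq:range}, each condition implies the next. For regular $t$, define $\theta_t$ by
\[
\Prob(\Bin(s_t,p)+\xi>\theta_t)=\rho_t .
\]
It will be a lower bound on the winning scores in $W$, and $k_t$ is a number of votes that we can afford to ignore in crude estimates.

A recruit $u$ at time $t+1\ge2$ is \emph{lucky} if $M_t(u)>\theta_t+\ell_t$. A vertex is \emph{exceptional for $c$} at time $t+1\ge2$ in either of two cases:
\begin{itemize}
\item it lies in $R_{t+1}(c)$, and $c$ is inactive at time $t$;
\item it is lucky at time $t+1$ and lies in $S_{t+1}(c)\cup S_{t-1}(c)$.
\end{itemize}
Let $A^*_1(b)=A_1(b)$ and $A^*_{t+1}(b)=\{v\in A: Z_t(v,b)\ge M_t(v)-1\}\supseteq A_{t+1}(b)$. Finally, $W$ is a \emph{test set} at every time. The sets $N(v)\cap W$ with $v\in A$ are test sets at time $t$ if $t=1$ or $t-1$ is early.

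\subsection{The induction hypothesis}

We maintain the following properties at time $t$, for all labels $b,c$. Statements about time $t-1$ are void for $t=1$.
\begin{itemize}
\item[(H1)] $s_t=\Theta(dP_t)$ and $P_t=\Theta(h_{t-1}P_{t-1})$. If $b$ is active, then $S_t(b)=U_t(b)$ and $|\phi_t(b)-P_tx_b|\le tL^{-0.015}P_tx_b$. Otherwise $\phi_t(b)\ge\zeta/2$.
\item[(H2)] Every $u\in W$ has $M_{t-1}(u)>\theta_{t-1}$. Every recruit has $M_{t-1}(u)\le\lambda_{t-1}+L^{0.01}h_{t-1}$.
\item[(H3)] For all vertices $w\notin\{b,c\}$ we have $|N(w)\cap R_t(b)|\le\Gamma^3\lambda_t$. For $r<t$ we have $|R_r(c)\cap R_t(b)|\le\Gamma^3s_rs_t/n$ and, if $t$ is moderate, $|N(w)\cap R_r(c)\cap R_t(b)|\le\kappa_r$.
\item[(H4)] Every vertex $w\ne c$ has at most $L^{0.05}$ neighbors that are exceptional for $c$ at time $t$.
\item[(H5)] If $t$ is moderate and $P_th_tx_b\le1$, then every vertex of $S_{t-1}(b)$ has at least $\lambda_t+L^{0.1}h_t$ neighbors in $S_t(b)$.
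\item[(H6)] In each test set $Y$, at most $L^{-0.015}|Y|$ vertices are lucky or are recruits of an active label. If $t=1$ and $Y=N(v)\cap W$, the label $v$ is not counted.
\item[(H7)] $|A^*_t(b)|\le n^{0.01}s_t^2/n$.
\end{itemize}
Let $\cE_t$ be the event that the conclusions of Lemmas~\ref{lem:first}--\ref{lem:query} hold, that $1,\dots,t-1$ are regular, and that (H1)--(H7) hold at times $1,\dots,t$.

\begin{proposition}\label{prop:step}
The event $\cE_1$ holds a.a.s. The factors $P_t$ can be defined so that, for each $t$, the probability that $\cE_t$ holds, $t$ is regular and $\cE_{t+1}$ fails is at most $1/n$.
\end{proposition}

\begin{proposition}\label{prop:end}
For each $t$, the probability that $\cE_t$ holds, $t$ is not regular and some vertex does not hold $a$ at time $t+5$ is at most $1/n$.
\end{proposition}

\subsection{Deduction of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:time}]
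For $d\ge n^{0.63}$, both follow from Theorem~\ref{thm:old}. Otherwise, on $\cE_t$ we have $\lambda_1\sim\lambda$ and $\lambda_{r+1}=\Theta(\lambda_rh_r)$ for $r<t$. While $\lambda_r\le L$, each step multiplies $\lambda_r$ by a factor between $L^{0.98}$ and $O(L)$. Afterwards,
\[
\log(\lambda_{r+1}L)=\tfrac32\log(\lambda_rL)+O(1).
\]
Since $\lambda_t\le d$, the event $\cE_t$ is possible only for $t=o(L^{0.01})$. By the two propositions, a.a.s.\ $\cE_T$ holds for the first non-regular $T$, and all vertices hold $a$ at time $T+5$. Lemma~\ref{lem:first} identifies $a$.

At time $T$, every class has size $O(dP_T)+K=O(d^{3/2})=o(n)$, so consensus takes more than $T$ rounds. Also,
\begin{equation}\label{eq:final}
\lambda_Th_T=\Theta(\lambda P_Th_T)\ge n^{0.24},
\end{equation}
so $\log(\lambda_TL)=\Theta(L)$. The two growth rules above now give the stated values of $T$.
\end{proof}

\section{Concluding remarks}

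We have not optimized the exponent $1/100$. For $np=n^{1/2-\varepsilon}$, however, the quantity $h(np^2)$ is bounded. One then expects leading labels to lose a constant fraction of their vertices, so (H1) would have to be replaced. One also expects the noise of round two to compete with the first-round lead, so that the largest basin need not win. We have no proof of either statement, and consensus in that range remains open.

\begin{thebibliography}{99}
\bibitem{Fre} D.~Freedman. Another note on the Borel--Cantelli lemma and the strong law, with the Poisson approximation as a by-product. \emph{Ann. Probab.} 1 (1973), 910--925.
\end{thebibliography}

\appendix

\section{Probabilistic tools}\label{ap:A}

We use Bernstein's inequality, and Chernoff's bound for sums of independent indicators and for hypergeometric variables~\cite[Chapter~2]{JLR}. We also use three other known results.
\begin{itemize}
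\item \emph{Harris's inequality}~\cite{Har}. A product measure conditioned on a decreasing event is stochastically dominated by the product measure.
\item \emph{The read-two bound}~\cite{GLSS}. Consider indicators that are functions of independent variables, where each variable affects at most two indicators. If their sum has mean at most $\mu$, then it is at least $x$ with probability at most $(e\mu/x)^{x/2}$.
\item \emph{Freedman's inequality}~\cite{Fre}. For an adapted sequence of indicators, the probability that their conditional means sum to at least $\mu$ while they sum to at most $\mu-x$ is at most $e^{-x^2/(2\mu)}$.
\end{itemize}

\begin{lemma}\label{lem:tail}
There is a constant $C_0$ with the following properties. Let $X$ be a sum of at most $n$ independent indicators, with mean $\mu\ge\exp(-3L^{0.01})$. Suppose that each has probability at most $\bar p=\min\{n^{-0.1},\mu^{-1/2}\}$, and let $h=h(\mu)$.
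\begin{itemize}
\item[(a)] $\Prob(X\ge\mu+C_0h)\le n^{-12}$, and w.v.h.p.\ $X\le\mu+L^{0.01}h/2$.
\item[(b)] There is $y=1+O(h/\mu)=e^{O(L/h)}$ such that $\Prob(X\ge x-k)\le y^{k+1}(\Prob(X\ge x)+n^{-10})$ for all real $x$ and $k\ge0$.
\end{itemize}
Suppose in addition that $X\sim\Bin(s,p)$, and let $X'\sim\Bin((1-\phi)s,p)$ with $\phi\in[0,1]$.
\begin{itemize}
\item[(c)] For $j\ge\mu$, we have $\Prob(X=j+1)\le\frac{\mu}{j+1}\Prob(X=j)$ and $\Prob(X'=j)\le e^{-\phi(j-\mu)}\Prob(X=j)$.
\item[(d)] For $\phi\le1/2$ and $0\le j\le s/4$,
\[
\Prob(X'=j)=\Prob(X=j)\exp\big(-\phi(j-\mu)(1+O(p+j/s))+O(j\phi^2)\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Chernoff's bound. For (b), $\Prob(X=j)$ is proportional to the $j$th elementary symmetric polynomial $e_j$ in the odds $p_i/(1-p_i)$, and $je_j\ge(\mu-2j\bar p)e_{j-1}$. For $j\le\mu+C_0h+1$, the quantity $2j\bar p$ is $O(h)$ and at most $\mu/2$. Hence $\Prob(X=j-1)\le y\Prob(X=j)$ for these $j$. So $\Prob(X\ge j-1)\le y\Prob(X\ge j)+n^{-12}$ for all $j$, and we iterate.

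The first claim in (c) follows from the formula for binomial probabilities. For the second claim and for (d), multiply the identities
\[
\frac{\Prob(\Bin(i-1,p)=j)}{\Prob(\Bin(i,p)=j)}=1-\frac{j/i-p}{1-p},\qquad (1-\phi)s<i\le s. \qedhere
\]
\end{proof}

The next lemma turns estimates that are conditional on ``everything else'' into concentration. Its proof uses standard arguments; the one for (b) is usually associated with Garsia's lemma.

\begin{lemma}\label{lem:seq}
Let $J_1,\dots,J_N$ be indicators, with $N\le n^2$. Let $\cG_0,\dots,\cG_N$ be $\sigma$-fields such that $\cG_i$ contains $\cG_0$ and determines $J_1,\dots,J_{i-1}$. Let $q_i,q_i'$ be $\cG_0$-measurable.
\begin{itemize}
\item[(a)] Suppose that w.v.h.p.\ $q_i\le\Prob(J_i=1\mid\cG_i)\le q_i'$ for all $i$. Then there are independent uniform variables $\upsilon_i\in(0,1)$, independent of $\cG_0$, such that w.v.h.p.\ $\one[\upsilon_i\le q_i]\le J_i\le\one[\upsilon_i\le q_i']$ for all $i$.
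\item[(b)] Suppose that $0\le q_i\le q\le1$, and that w.v.h.p.\ $\Prob(J_i=1\mid\cG_i)\ge q_i$ for all but at most $m\ge1$ indices. Then, for $\mu,x>0$,
\[
\Prob\Big(\sum q_i\ge\mu+qmL^3+1\ \text{ and }\ \sum J_i\le\mu-x\Big)\le e^{-x^2/(2\mu)}+n^{-\omega(1)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal H_i=\sigma(\cG_0,J_1,\dots,J_{i-1})$ and $\hat q_i=\Prob(J_i=1\mid\mathcal H_i)$. On an extended space we can write $J_i=\one[\upsilon_i\le\hat q_i]$. In (a), truncate $q_i,q'_i$ to $[0,1]$. By Jensen's inequality, $(q_i-\hat q_i)_+$ and $(\hat q_i-q'_i)_+$ have mean $n^{-\omega(1)}$, which proves the claim.

In (b), let $B_i$ indicate that $i$ is one of the first $m$ indices at which the bound fails. W.v.h.p.\ $\sum\hat q_i\ge\sum q_i-q\sum\E[B_i\mid\mathcal H_i]-1$. From any stopping time on, the rest of the last sum has conditional mean at most $m$. By Markov's inequality, that sum exceeds $j(2m+1)$ with probability at most $2^{-j}$. So it is w.v.h.p.\ at most $mL^3$, and Freedman's inequality applies.
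\end{proof}

\section{The induction and proof of the main theorem}\label{ap:B}

\subsection{Three global properties}

\begin{lemma}[The first round]\label{lem:first}
A.a.s.\ the following hold.
\begin{itemize}
\item[(a)] All degrees are $(1+o(1))d$ and all codegrees are $O(\lambda+L)$. Every vertex has between $1$ and $O(L)$ neighbors in $A$.
\item[(b)] For $L/\sqrt d\le x\le1/2$, there are $\Theta(x/p)$ labels with $x_b\le x$.
\item[(c)] Every seed $v$ has $O(\zeta d)$ neighbors in the union of the sets $S_1(b)$ with $b\ne v$ and $x_b\le\zeta$.
\item[(d)] We have $x_b\ge L^{-0.6}/\sqrt d$ for all $b\ne a$. The label $a$ is the unique most frequent label in $V$ at time $1$, and $a\ne1$.
\end{itemize}
\end{lemma}

\begin{proof}
Chernoff's bound gives (a). The vector $(|S_1(b)|)_b$ is multinomial, and a.a.s.\ $|S_1(b)|=d(1-p)^{b-1}+O(\sqrt{dL})$ for all $b$. This gives (b). It also shows that $x_b\le\zeta$ implies $b\le2\zeta/p$. The number of vertices of $W$ adjacent both to $v$ and to another vertex of $[2\zeta/p]$ is binomial with mean at most $2\zeta d$, which gives (c).

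For (d), let $m_b=|S_1(b)|$ for $b\le1/p$, and let $m_0=|W|-\sum m_b$, so that $\E m_0=\Theta(n)$. Call a value of this vector typical if each entry is within $10\sqrt{L\,\E m_b}$ of its mean. Typical values have total probability $1-o(1)$. Given one, move $g=\lceil L^{-0.55}\sqrt d\rceil$ units from $m_0$ to the first largest entry $m_b$ with $b\ge1$. This map is injective, and it multiplies the probability by
\[
\prod_{i=1}^g\frac{(m_0-i+1)/\E m_0}{(m_b+i)/\E m_b}=1+O\big(g\sqrt{L/d}\big)=1+o(1).
\]
In every image, the largest basin leads by at least $g$. So this happens a.a.s. Since $|A_1(b)|=O(L)$, the first two claims follow.

Finally, $dp=o(\sqrt d)$. For each fixed $m$, the variables $(|S_1(b)|-d)/\sqrt d$ with $b\le m$ therefore converge jointly to independent standard normals. Hence $\Prob(a=1)\le1/m+o(1)$.
\end{proof}

The next lemma refines the bootstrap argument of~\cite{KLMP}.

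\begin{lemma}[Large gaps]\label{lem:robust}
A.a.s.\ the following holds for every labeling of $V$, every class of size $s$ and every $\delta\in(0,1]$ with $\delta^2sp\ge L^2$. However ties are broken, only $O(nL/(\delta^2sp))$ vertices adopt in the next round a label whose class has size at most $(1-\delta)s$. If all other classes are this small, then the given class is all of $V$ four rounds later.
\end{lemma}

\begin{proof}
Fix the labeling, the class $S$, a set $B$ of $m$ vertices, and for each $u\in B$ a class $S_u$ of size at most $(1-\delta)s$. If each $u\in B$ joins $S_u$, then
\[
\sum_{u\in B}\big(|N(u)\cap S|-|N(u)\cap S_u|\big)\le m.
\]
This sum is a combination of edge indicators with coefficients in $[-2,2]$. Its mean is at least $mp(\delta s-1)$ and its variance is at most $4msp$. By Bernstein's inequality, the displayed event has probability $\exp(-\Omega(m\delta^2sp))$. We may take $\delta s$ to be an integer, so there are $e^{O(nL)}$ choices. This proves the first claim.

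For the second claim, one round leaves $o(n)$ vertices outside the class. A second round leaves a set $B$ of size $O(nL/d)\le\Gamma d$. A vertex outside the class after the third round has at least $d/3$ neighbors in $B$. By the codegree bound, $\lceil6\Gamma\rceil$ such vertices would have $(2-o(1))\Gamma d$ distinct neighbors in $B$. So there are only $o(d)$ of them, and none remains after the fourth round.
\end{proof}

\begin{lemma}\label{lem:query}
A.a.s.\ the following holds for all $t\le L^{0.01}$. If $|A_r^*(c)|\le n^{1/4}$ for all $r\le t$ and all $c$, then every $u\in W$ has at most $L^{0.05}$ neighbors in each set $A_t(b)$.
\end{lemma}

\begin{proof}
Fix $u,b,t$ and a guess $(c_1,\dots,c_t)$ for the labels of $u$. Reveal all randomness except the pairs between $u$ and $A$. These pairs do not affect the first-round label of any other vertex. Run the process with $u$ holding the guessed labels.

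At step $r$, query the pair $uv$, where $v\in A$, only if the score of $c_r$ at $v$ without the vote of $u$ is within $1$ of the maximum. At the end, query all pairs $uv$ with $v\in A_t(b)$. Abort after $n^{0.26}$ queries. The number of edges found is dominated by $\Bin(\lceil n^{0.26}\rceil,p)$. So it exceeds $L^{0.05}$ with probability at most $n^{-0.1L^{0.05}}$, which beats the $n^{L^{0.01}+3}$ choices.

If the guess is correct, then the simulation is exact, and the seeds queried at step $r$ lie in $A^*_{r+1}(c_r)$. Under the hypothesis of the lemma, the simulation is therefore not aborted.
\end{proof}

Lemma~\ref{lem:first} implies (H1)--(H7) at time $1$. Hence $\cE_1$ holds a.a.s.

\subsection{Consequences of the induction hypothesis}

Suppose that $\cE_t$ holds. As noted in Section~\ref{sec:overview}, $t=o(L^{0.01})$. By (H1), for $r\le t$,
\begin{equation}\label{eq:scales}
n\rho_r=\Theta(L^{1.1}h_rs_r),\qquad\text{and if $r\ge2$,}\quad s_r=\Theta(h_{r-1}s_{r-1}),\quad \rho_r=\Theta(h_r\rho_{r-1}).
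\end{equation}
For $u\in W$ and all labels $b$, we have
\begin{equation}\label{eq:seedvotes}
|N(u)\cap A_r(b)|\le\kappa_r .
\end{equation}
Indeed, if $h_r\le n^{0.05}$, then $n^{0.01}s_r^2/n=n^{0.01}\lambda_r^2/\lambda\le n^{1/4}$, and Lemma~\ref{lem:query} applies. Otherwise $\kappa_r\gg L$.

Let $r\le t$ be regular. Since $p\le\rho_r\le n^{-0.05}$, Lemma~\ref{lem:tail}(a),(b) give $\theta_r=\lambda_r+\Theta(h_r)$; for the lower bound, compare with the median. As $k_rL/h_r=O(L^{0.11})$, parts (b),(c) show that $X\sim\Bin(|S_r(c)|,p)$ satisfies
\begin{equation}\label{eq:tails}
\Prob(X\ge\theta_r-10k_r)\le\Gamma\rho_re^{-\Omega(h_r\phi_r(c))},\qquad
\Prob(X\ge\theta_r+\ell_r-10k_r)\le\Gamma\rho_re^{-\Omega(\zeta h_r)}.
\end{equation}
The factor $e^{-\Omega(\zeta h_r)}$ is at most $\exp(-L^{0.96})$. It absorbs every factor of the form $\tO(h_r^{O(1)})$, such as $\lambda_r$, $d\rho_r$ and $K\rho_r$. By (H1) and Lemma~\ref{lem:first}(b), the first bound in~\eqref{eq:tails} therefore sums to $\tO(1)$ over all labels. Over the labels with $P_rh_rx_c>\sqrt L$, it sums to $e^{-\Omega(\sqrt L)}$.

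Next, if $t$ is regular, then
\begin{equation}\label{eq:theta}
\theta_t\ge\theta_r+\ell_r+k_t+1\qquad\text{for }1\le r<t.
\end{equation}
It suffices to show that $\theta_{r+1}-\theta_r=\Omega(h_rh_{r+1}/L)$ for $r<t$. If $\lambda_{r+1}\ge CL$ for a large constant $C$, then $\theta_r=O(\lambda_r+L)\le\lambda_{r+1}/2$. The difference is then at least $\lambda_{r+1}/2=h_{r+1}^2/(2L)$. Otherwise $h_{r+1}=O(L)$, and Lemma~\ref{lem:tail}(c) gives
\[
\Prob(\Bin(s_r,p)+\xi>\theta_{r+1})\le e^{-\Omega(h_{r+1})}\rho_{r+1}=e^{-\Omega(h_{r+1})}\rho_r .
\]
Lemma~\ref{lem:tail}(b) then yields $(\theta_{r+1}-\theta_r+2)L/h_r=\Omega(h_{r+1})$, as required.

\begin{lemma}[Inactive labels]\label{lem:inactive}
Suppose that $\cE_t$ holds, $t$ is regular, and $M_t(u)>\theta_t$ for all $u\in W$. Let $0\le r\le t-2$ with $r\equiv t$, let $c$ be inactive at time $r+1$, and let $u\in W$.
\begin{itemize}
\item[(a)] We have $X_t(u,c)\le X_r(u,c)+k_t$, where $X_0$ is taken to be $0$.
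\item[(b)] If $u$ is a recruit at time $r+1$ and is not lucky, then $\sigma_{t+1}(u)\ne c$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $t$. For (a), we show that each $w\in S_t(c)\setminus S_r(c)$ is exceptional for $c$ at some time up to $t$. By (H4) and~\eqref{eq:seedvotes}, the gain in votes is then at most $tL^{0.05}+\kappa_t+1\le k_t$.

Let $w\in R_i(c)$ with $i\equiv t$. If $i\ge r+2$, then $c$ is inactive at time $i-1$, so $w$ is exceptional. Otherwise there is a first $j\in(i,r]$ with $j\equiv t$ and $c'=\sigma_j(w)\ne c$. There are two cases.
\begin{itemize}
\item Suppose that $w$ is a recruit at time $j$. Since $w\in U_j(c)\setminus S_j(c)$, the label $c$ is inactive at time $j$. But $w$ holds $c$ at time $t$. By (b) for an earlier step, $w$ is lucky at time $j$. It also lies in $S_{j-2}(c)$.
\item Otherwise $w\in U_i(c')\setminus S_i(c')$, so $c'$ is inactive at time $i$. But $w$ holds $c'$ at time $j$. By (b) for an earlier step, $w$ is lucky at time $i$. It also lies in $S_i(c)$.
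\end{itemize}
This proves (a). In (b), we have $X_r(u,c)\le M_r(u)\le\theta_r+\ell_r$ if $r\ge1$. So (a) and~\eqref{eq:theta} give $Z_t(u,c)<\theta_t$. If $r=0$, use $k_t+1<\theta_t$ instead.
\end{proof}

\subsection{Conditioning on the history}

At time $t$, a pair $uw$ is \emph{revealed} if it meets $A$, or if $\sigma_i(u)=\sigma_j(w)$ for some $1\le i,j\le t$ of opposite parity. The other pairs are \emph{hidden}. The \emph{history} $\cF_t$ records $\sigma_1,\dots,\sigma_t$, the states of the revealed pairs, and those $\xi_r(u,c)$ with $r<t$ for which $u\in A$ or $c=\sigma_{r+1}(u)$. It determines $M_r(u)$ for all $r<t$, and it will determine $P_t$.

Compute all scores from the recorded labelings. By induction on $r$, a completion of the unrecorded variables produces these labelings exactly when
\begin{equation}\label{eq:constraints}
Z_r(u,c)<M_r(u)\qquad\text{for all }u\in W,\ 1\le r<t,\ c\ne\sigma_{r+1}(u).
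\end{equation}
So, given $\cF_t$, the unrecorded variables have their product law conditioned on the decreasing event~\eqref{eq:constraints}. By Harris's inequality, the graph can be coupled with a supergraph $G^+$ in which the revealed pairs are unchanged and the hidden pairs are present independently with probability $p$.

In this subsection and the next two, we fix a history with $\Prob(\cE_t\mid\cF_t)>0$ and $t$ moderate. All probabilities are conditional on it. Every consequence of $\cE_t$ that is determined by the history then holds. In particular, (H3) holds when only revealed edges are counted.

For $r\le t$ and $u\in W$, call $(u,c)$ \emph{$r$-open} if $u$ does not hold $c$ at any time $i\le t$ with $i\not\equiv r$. Thus $u$ can be a recruit of $c$ at time $t+1$ only if $(u,c)$ is $t$-open. If $uw$ is hidden, then $(u,\sigma_r(w))$ is $r$-open. For regular $r$, an $r$-open pair is \emph{heavy} if $X_r(u,c)\ge\theta_r-3k_r$.

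\begin{lemma}[Crude bounds]\label{lem:crude}\leavevmode
\begin{itemize}
\item[(a)] If $(u,c)$ is $r$-open, then all but at most $k_r$ of the votes in $X_r(u,c)$ come through hidden pairs. Moreover, $uw$ is revealed for only $\tO(s_rs_t/n)$ vertices $w\in S_r(c)$.
\item[(b)] Let $r$ be regular and let $\mathcal P$ be a set of $r$-open pairs. Let $\mu$ be the sum over $\mathcal P$ of the first bound in~\eqref{eq:tails}. Then $\mathcal P$ contains $x$ or more heavy pairs with probability at most $(e\mu/x)^{x/2}$. In particular, w.v.h.p.\ it contains at most $3\mu+L^2$. The same holds for pairs with score above $\theta_r+\ell_r$, using the second bound in~\eqref{eq:tails}.
\end{itemize}
In (b), $\mathcal P$ may depend on the $G^+$-neighborhood of one vertex $w$, provided it contains no pair $(w,c)$.
\end{lemma}

\begin{proof}
Let $w\in S_r(c)$ with $uw$ revealed. Then $w\in R_j(\sigma_i(u))\cap R_{j'}(c)$ for some times with $j\not\equiv i$, $j'\equiv r$ and $j'\le r$. Openness forces $j\ne j'$. There are at most $t^3$ choices of $(i,j,j')$. So (a) follows from (H3),~\eqref{eq:seedvotes} and $t^3\kappa_r+\kappa_r+1\le k_r$.

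By (a), a heavy pair $(u,c)$ requires at least $\theta_r-5k_r$ hidden $G^+$-edges from $u$ to $S_r(c)\setminus\{w\}$. Each hidden pair affects at most two of these events. So (b) follows from the read-two bound.
\end{proof}

For a $t$-open pair $(u,b)$, let $f(u,b)$ be the number of revealed edges from $u$ to $S_t(b)\cup\bigcup_{r\le t}A_r(b)$. For other pairs, let $f(u,b)=0$. By (H3), each vertex of $W$ lies in $\tO(\lambda_t)$ revealed edges. Together with (H7) and Lemma~\ref{lem:crude}(a), this gives
\begin{equation}\label{eq:f}
f(u,b)\le 2k_t,\qquad \sum_b f(u,b)=\tO(\lambda_t),\qquad \sum_u f(u,b)=\tO(n^{0.01}\lambda_ts_t).
\end{equation}

\subsection{Resampling the edges between a vertex and a class}

We first describe the model with which we compare the process. Let $b$ be active, so that the sets $S_r(b)$ with $r\le t$ and $r\equiv t$ are nested. Let $\bar N$ contain each vertex of $S_t(b)$ independently with probability $p$. Put $\bar X_r=|\bar N\cap S_r(b)|$, and let the $\bar\xi_r$ be independent uniform variables. For $u\in W$, define
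\[
\pi_u(b,z)=\Prob\big(\bar X_t+\bar\xi_t>z,\ \text{ and }\ \bar X_r+\bar\xi_r<M_r(u)\text{ for all }1\le r<t\text{ with }r\equiv t\big).
\]
Let $\pi_u(b,z,j)$ be the contribution of the event $\bar X_t=j$. If $t$ is regular and $z\ge\theta_t$, then $\pi_u(b,z)\le\rho_t$. Moreover, the values $j$ outside $\mathcal J=(\theta_t-1,\lambda_t+C_0h_t]$ contribute at most $n^{-12}$. For $j\in\mathcal J$ we have $j-\lambda_t=\Theta(h_t)$.

\begin{lemma}\label{lem:ideal}
Let $t$ be regular, $b$ active, $\phi=\phi_t(b)$, $z\ge\theta_t$ and $j\in\mathcal J$.
\begin{itemize}
\item[(a)] We have $\pi_u(a,\theta_t)\ge\rho_t/3$ and $\pi_u(b,z,j)\le\pi_u(a,z,j)e^{-0.99\phi(j-\lambda_t)}$. If $h_t\phi\le2$, then
\[
\pi_u(b,z,j)=\pi_u(a,z,j)\exp\big(-\phi(j-\lambda_t)(1+O(L^{-0.9}))\big).
\]
\item[(b)] The probability that $\bar X_t\ge\theta_t-10k_t$ and that $\bar X_r\ge\theta_r-10k_r$ for some $r<t$ with $r\equiv t$ is at most $\rho_t/(L^2h_t)$.
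\end{itemize}
\end{lemma}

\begin{proof}
Identify the nested sets $S_r(a)$ and $S_r(b)$ with initial segments of the integers. Then $S_r(b)\subseteq S_r(a)$. Let $\psi(b,j)$ be the probability, given $\bar X_t=j$, of the conditions for $r<t$ in the definition of $\pi_u$.

Consider the label $a$, and condition on $\bar X_t=j\le\lambda_t+C_0h_t$. Then $\bar X_r$ is hypergeometric. By~\eqref{eq:h}, its mean is at most $\lambda_r+C_0h_t\lambda_r/\lambda_t=\lambda_r+o(h_r)$. Hence
\begin{equation}\label{eq:hyper}
\Prob(\bar X_r\ge\theta_r-10k_r\mid\bar X_t=j)\le\exp(-\Omega(L^{0.99})).
\end{equation}
Since $M_r(u)>\theta_r$, we get $\psi(a,j)\ge1/2$, and the first claim follows.

Order $S_t(a)$ uniformly at random. Let $N_a$ be its first $j$ elements, and let $N_b$ be the first $j$ elements of $S_t(b)$. The counts $|N_a\cap S_r(a)|$ and $|N_b\cap S_r(b)|$ agree for all $r<t$, unless $N_a$ meets one of the sets $S_r(a)\setminus S_r(b)$ or $N_b\setminus N_a$ meets $S_{t-2}(b)$. Since $\phi_r(b)\le\phi$, this has probability $O(j\phi s_{t-2}/s_t)$. By~\eqref{eq:h} and~\eqref{eq:scales}, $\lambda_{t-2}=O(h_t/L)$ and $s_{t-2}\le s_t/L$. So $\psi(b,j)=\psi(a,j)(1+O(h_t\phi/L))$. Now (a) follows from Lemma~\ref{lem:tail}(c),(d).

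It suffices to prove (b) for the label $a$. If $h_t\le\Gamma$, use~\eqref{eq:tails} and~\eqref{eq:hyper}. If $h_t>\Gamma$, then w.v.h.p.\ $\bar X_{t-2}\le2\lambda_{t-2}+L^2=O(h_t/L)$. Also, $\bar X_t-\bar X_{t-2}$ is independent of the earlier counts. By Lemma~\ref{lem:tail}(b), the probability is $\tO(\rho_{t-2}\rho_t)$. Finally, $\rho_{t-2}h_t\le\rho_t\le n^{-0.05}$.
\end{proof}

Call $u\in W$ a \emph{candidate} for $b$ if $u\notin S_t(b)\cup U_{t-1}(b)$. Its \emph{block} for $b$ consists of the pairs between $u$ and $S_t(b)$, together with the variables $\xi_r(u,b)$ for $r\le t$ with $r\equiv t$. Let $\cG_{u,b}$ be generated by $\cF_t$ and all variables outside this block. For a large constant $C_1$, put
\[
\err(u,b)=\Gamma^{C_1}\rho_t\big(\rho_t+f(u,b)/h_t\big).
\]

\begin{lemma}[Resampling]\label{lem:resample}
W.v.h.p.\ the following hold for every active label $b$.
\begin{itemize}
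\item[(a)] If $t$ is regular, then for every candidate $u$ and all $z\ge\theta_t$,
\[
\big|\Prob(Z_t(u,b)>z\mid\cG_{u,b})-\pi_u(b,z)\big|\le\err(u,b).
\]
\item[(b)] If $t$ is regular and $w\in S_t(b)$, then all but $\tO(s_t)$ candidates $u$ satisfy, for all $z\ge\theta_t$,
\[
\Prob(w\in N(u),\ Z_t(u,b)>z\mid\cG_{u,b})\ge\frac{\theta_t-3k_t}{s_t}\Big(\pi_u(b,z)-2\err(u,b)-\frac{\rho_t}{L^2h_t}\Big).
\]
\item[(c)] If $h_t\ge n^{0.05}$, then for every candidate $u$ and every Borel set $I$,
\[
\Prob(Z_t(u,b)\in I\mid\cG_{u,b})=(1+O(n^{-0.03}))\,\Prob(\Bin(|S_t(b)|,p)+\xi\in I)+\tO(s_t/n).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix a candidate $u$ and write $S=S_t(b)$. Call $(r,c)$ \emph{foreign} unless $c=b$ and $r\equiv t$.

\smallskip\noindent\textbf{The free part of the block.}
Let $D$ be the set of $w\in S$ such that $uw$ is hidden and, for every $r<t$:
\begin{itemize}
\item[(i)] at step $r$, the vertex $w$ receives fewer than $\theta_r-3k_r$ votes for $\sigma_r(u)$ from vertices other than $u$;
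\item[(ii)] if $(r,\sigma_r(w))$ is foreign, then at step $r$ the vertex $u$ receives fewer than $\theta_r-3k_r$ votes for $\sigma_r(w)$ from outside $S$.
\end{itemize}
The set $D$ is $\cG_{u,b}$-measurable. We claim that w.v.h.p.
\begin{equation}\label{eq:D}
|S_i(b)\setminus D|=\tO(s_is_t/n)\qquad\text{for all }i\le t\text{ with }i\equiv t .
\end{equation}
Lemma~\ref{lem:crude}(a) handles the revealed pairs, so let $uw$ be hidden. If (i) fails, then $(w,\sigma_r(u))$ is $r$-open and heavy. By Lemma~\ref{lem:crude}(b), this happens for $\tO(s_i\rho_r)=\tO(s_is_t/n)$ vertices $w\in S_i(b)$. If (ii) fails, then $(u,\sigma_r(w))$ is $r$-open and heavy. There are $\tO(1)$ heavy labels at $u$, and by (H3) each accounts for $\tO(s_is_r/n)$ vertices $w\in S_i(b)$. This proves~\eqref{eq:D}.

Now fix $w$ and let $u$ vary. There are $\tO(1)$ heavy labels at $w$, and the label $\sigma_r(w)$ is heavy at $\tO(n\rho_r)=\tO(s_t)$ vertices. Also, $uw$ is revealed for at most $ts_t$ vertices $u\in W$. So w.v.h.p.\ $w\in D$ for all but $\tO(s_t)$ candidates $u$.

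\smallskip\noindent\textbf{The conditional law.}
As $t$ is moderate, for $r\le t$ we have
\[
p\cdot\tO(s_rs_t/n)=\tO(h_r\rho_t)\le n^{-0.005}k_r .
\]
So a $p$-random subset of a set of size $\tO(s_rs_t/n)$ has w.v.h.p.\ at most $k_r/2$ elements. This applies to the sets in~\eqref{eq:D}. By (H3), it also applies to the sets $S\cap S_r(c)$ with $(r,c)$ foreign.

Given $\cG_{u,b}$, reveal the pairs between $u$ and $S\setminus D$. By Harris's inequality, the hidden ones are dominated by independent pairs. For $r\equiv t$, let $g_r$ be the number of votes in $X_r(u,b)$ that do not come from $D$. Then
\begin{equation}\label{eq:g}
\E\big[\max_r g_r\mid\cG_{u,b}\big]\le f(u,b)+p|S\setminus D|,\qquad\text{and w.v.h.p.\ } g_r\le2k_r\text{ for all }r.
\end{equation}
Likewise, w.v.h.p.\ $u$ has at most $3k_r/2$ neighbors in $(S\setminus D)\cap S_r(c)$ whenever $(r,c)$ is foreign and $S_r(c)$ meets $D$; here we use that $(u,c)$ is then $r$-open. Assume these bounds.

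What remains of the block has the product law conditioned on~\eqref{eq:constraints}. By (i), the constraints at vertices of $D$ hold automatically. By (ii), the foreign constraints at $u$ hold if $u$ has at most $k_r/2$ neighbors in each set $D\cap S_r(c)$ with $(r,c)$ foreign. This is true w.v.h.p.\ under the product law. So, up to $n^{-\omega(1)}$ in total variation, we are left with $\bar N\cap D$ and $(\bar\xi_r)$, conditioned on
\[
\mathcal B=\big\{g_r+|\bar N\cap D\cap S_r(b)|+\bar\xi_r<M_r(u)\ \text{ for all }r<t\text{ with }r\equiv t\big\}.
\]
The score is then $Z'=g_t+X'+\bar\xi_t$, where $X'=|\bar N\cap D|$. By~\eqref{eq:tails}, $\Prob(\mathcal B)=1-\tO(s_t/n)=1-\tO(\rho_t)$.

\smallskip\noindent\textbf{Proof of (a).}
Since $\Prob(Z'>z)\le\Gamma\rho_t$, dividing by $\Prob(\mathcal B)$ causes an error $\tO(\rho_t^2)$. It remains to compare $\mathcal B\cap\{Z'>z\}$ with the event defining $\pi_u(b,z)$. Put $\Delta=\max_rg_r+|\bar N\setminus D|$, which is independent of $\bar N\cap D$ and $(\bar\xi_r)$. W.v.h.p.\ $|\bar N\cap S_r(b)\setminus D|\le k_r$ for all $r\equiv t$, and so $\Delta\le3k_t$. The two events can then differ only if $\Delta\ge1$ and one of the following holds:
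\begin{itemize}
\item $X'+\bar\xi_t\in[z-\Delta,z]$;
\item the counts of $\bar N\cap D$ satisfy the event in Lemma~\ref{lem:ideal}(b).
\end{itemize}
Binomial probabilities decrease above the mean. Averaging over $\lceil h_t/L\rceil$ consecutive values and using Lemma~\ref{lem:tail}(b), we get $\Prob(X'=j)=\tO(\rho_t/h_t)$ for $j\ge\theta_t-4k_t$. So the two probabilities differ by $\tO(\rho_t/h_t)\E\Delta+n^{-\omega(1)}$. By~\eqref{eq:D} and~\eqref{eq:g}, $\E\Delta\le f(u,b)+\tO(h_t\rho_t)$. This proves (a).

\smallskip\noindent\textbf{Proof of (b).}
Suppose that $w\in D$. The event $Z'>z$ forces $X'\ge\theta_t-3k_t$. By symmetry,
\[
\Prob(w\in\bar N,\ Z'>z)\ge\frac{\theta_t-3k_t}{s_t}\,\Prob(Z'>z).
\]
By Lemma~\ref{lem:ideal}(b), intersecting with $\mathcal B$ loses at most $p\rho_t/(L^2h_t)$. Note that $p\le(\theta_t-3k_t)/s_t$. Finally, $\Prob(Z'>z)\ge\Prob(Z'>z\mid\mathcal B)-\tO(\rho_t^2)$. Average over the pairs between $u$ and $S\setminus D$, and apply (a).

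\smallskip\noindent\textbf{Proof of (c).}
Dropping the conditioning on $\mathcal B$ costs $\tO(s_t/n)$. Both $g_t$ and $p|S\setminus D|$ are $\tO(n^{-0.04}h_t)$. Consider values within $Lh_t$ of $p|S|$; the others have probability $n^{-\omega(1)}$. In this range, shifting the value by one changes a binomial probability by a factor $1+\tO(1/h_t)$. Removing one trial changes it by a factor $1+\tO(p/h_t)$. The total factor is $1+\tO(n^{-0.04})$.
\end{proof}

\subsection{One regular step}

In this subsection $t$ is regular. We show that w.v.h.p.\ either $\cE_t$ fails or (H1)--(H6) hold at time $t+1$.

\begin{lemma}\label{lem:threshold}
W.v.h.p.\ $M_t(u)>\theta_t$ for all $u\in W$, and $Z_t(u,c)\le\lambda_t+L^{0.01}h_t$ for all $t$-open pairs. In particular, (H2) holds at time $t+1$.
\end{lemma}

\begin{proof}
The upper bound follows from Lemmas~\ref{lem:crude}(a) and~\ref{lem:tail}(a). For the lower bound, fix $u$. There are $\Theta(L^{1.1}/\rho_t)\ge n^{0.05}$ labels with $P_th_tx_b\le1$. They are active, and $\pi_u(b,\theta_t)=\Omega(\rho_t)$ by Lemma~\ref{lem:ideal}(a). The vertex $u$ is a candidate for all but at most $t$ of them.

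By~\eqref{eq:f}, $\err(u,b)=o(\rho_t)$ for all these labels if $h_t\ge n^{0.01}$, and for all but $\tO(\lambda_t)=\tO(n^{0.02})$ of them otherwise. The blocks are disjoint. So Lemmas~\ref{lem:resample}(a) and~\ref{lem:seq}(a) give $\Prob(M_t(u)\le\theta_t)\le\exp(-\Omega(L^{1.1}))+n^{-\omega(1)}$.
\end{proof}

Let $Q$ be a set of active labels, and let $W_Q$ be the set of vertices that are candidates for all of them. The blocks $(u,b)\in W_Q\times Q$ are pairwise disjoint. Let $\cG_Q$ be generated by $\cF_t$ and all variables outside these blocks. Put
\[
I_u=\max\Big\{\theta_t,\ \max_{c\notin Q}Z_t(u,c)\Big\},\qquad J(u,b)=\one[Z_t(u,b)>I_u].
\]
Then $I_u$ is $\cG_Q$-measurable. By Lemmas~\ref{lem:resample}(a) and~\ref{lem:seq}(a), there are independent uniform variables $\upsilon(u,b)$, independent of $\cG_Q$, such that w.v.h.p.
\begin{equation}\label{eq:couple}
\one[\upsilon(u,b)\le\pi_u(b,I_u)-\err(u,b)]\le J(u,b)\le\one[\upsilon(u,b)\le\pi_u(b,I_u)+\err(u,b)].
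\end{equation}
For $Y\subseteq W$, put
\[
\Pi(Y,Q)=\sum_{u\in Y}\sum_{b\in Q}\pi_u(b,M_t(u)),\qquad R_{t+1}(Q)=\bigcup_{b\in Q}R_{t+1}(b).
\]
The sum $\Pi$ uses the same winning scores for every label. This lets us compare labels without knowing the distribution of these scores.

\begin{lemma}[Counting recruits]\label{lem:count}\leavevmode
\begin{itemize}
\item[(a)] W.v.h.p.\ every active $b$ satisfies
\[
|R_{t+1}(b)|=\Pi(W,b)+O\big(L^{0.51}\sqrt{\Pi(W,b)}\big)+\tO(n^{1.01}\rho_t^2).
\]
\item[(b)] Let $Y$ be a test set at time $t+1$, and let $Q\subseteq Q^*=\{b:P_th_tx_b\le\sqrt L\}$. Then w.v.h.p.
\[
|Y\cap R_{t+1}(Q)|=(1+o(1))\Pi(Y,Q)+O(n^{-0.001}|Y|).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We first show that, for any $Y\subseteq W$ and any set $Q$ of at most $n^{0.01}$ active labels, w.v.h.p.\ $|Y\cap R_{t+1}(Q)|$ differs from $\Pi(Y,Q)$ by
\begin{equation}\label{eq:count}
O\big(L^{0.51}\sqrt{\Pi(Y,Q)}\big)+\tO\Big(1+|Y||Q|^2\rho_t^2+|Y\setminus W_Q||Q|\rho_t+\sum_{u\in Y,\,b\in Q}\err(u,b)\Big).
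\end{equation}
Let $\Sigma$ and $\Pi'$ be the sums of $J(u,b)$ and of $\pi_u(b,I_u)$ over $(Y\cap W_Q)\times Q$. By~\eqref{eq:couple} and Chernoff's bound, they differ by $O(L^{0.51}\sqrt{\Pi'})+\tO(1+\sum\err)$.

By Lemma~\ref{lem:threshold}, a vertex $u\in W_Q$ lies in $R_{t+1}(Q)$ exactly when some $J(u,b)$ equals $1$. So $\Sigma$ and $|Y\cap R_{t+1}(Q)|$ differ for only two reasons. There are $\tO(1+|Y\setminus W_Q||Q|\rho_t)$ recruits in $Y\setminus W_Q$, by Lemma~\ref{lem:crude}. There are $\tO(1+|Y||Q|^2\rho_t^2)$ vertices of $Y\cap W_Q$ with two heavy labels in $Q$, because the blocks are independent in $G^+$. Each of the latter contributes $\tO(1)$ to $\Sigma$.

Finally, $\Pi'$ and $\Pi(Y,Q)$ differ only through $Y\setminus W_Q$ and the $\tO(1+|Y||Q|\rho_t)$ vertices with a heavy label in $Q$. Each such vertex contributes at most $|Q|\rho_t\le1$. This proves~\eqref{eq:count}.

By~\eqref{eq:f} and~\eqref{eq:scales},
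\begin{equation}\label{eq:errsum}
\sum_u\err(u,b)=\tO(n^{1.01}\rho_t^2),
\end{equation}
and (a) follows.

For (b), note that the labels of $Q^*$ are active and $|Q^*|=\tO(1/\rho_t)$. Split $Q$ into $\tO(n^{-0.01}d)$ groups of size at most $n^{0.01}$, and sum~\eqref{eq:count} over the groups. Use $L^{0.51}\sqrt{\Pi}\le\Pi/L+L^3$, and the fact that a vertex fails to be a candidate for at most $t$ labels. The terms not involving $\err$ then total $o(\Pi(Y,Q))+\tO(n^{-0.01}|Y|)$.

If $Y=W$, the terms $\err$ total $\tO(n^{1.01}\rho_t)$ by~\eqref{eq:errsum}. Otherwise $t$ is early, and by~\eqref{eq:f} they total $\tO(\rho_th_t|Y|)$. In that case $\rho_th_t=\tO(\rho_t\sqrt{d\rho_t})=\tO(d^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem:mass}
On $\cE_t$, w.v.h.p.\ every test set $Y$ at time $t+1$ satisfies $\Pi(Y,a)=O(|Y|pP_th_t)$. It also satisfies $\Pi(Y,a)=\Omega(|Y|pP_th_t)$, unless $Y=N(v)\cap W$ and at least $0.6|Y|$ of its vertices hold the label $v$ at time $t+1$.
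\end{lemma}

\begin{proof}
There are $\Theta(1/(pP_th_t))$ labels with $P_th_tx_b\le1$. By Lemma~\ref{lem:ideal}(a), each has $\Pi(Y,b)\ge\Omega(\Pi(Y,a))-n^{-11}$. Together they have at most $|Y|$ recruits in $Y$. So Lemma~\ref{lem:count}(b) gives the upper bound.

Suppose that $u\in W$ holds $c$ at time $t+1$ and is not a recruit. Then $u$ was a recruit of $c$ at an earlier time of the same parity. By Lemma~\ref{lem:inactive}(b), at that time $u$ was lucky or $c$ was active. By (H6), this applies to at most $tL^{-0.015}|Y|=o(|Y|)$ vertices of $Y$, not counting holders of $v$ when $Y=N(v)\cap W$. So, outside the stated exception, at least $|Y|/3$ vertices of $Y$ are recruits.

By Lemma~\ref{lem:crude}(b), only $o(|Y|)$ of them have a label outside $Q^*$. Hence $\Pi(Y,Q^*)\ge|Y|/4$. On the other hand, Lemmas~\ref{lem:ideal}(a) and~\ref{lem:first}(b) give $\Pi(Y,Q^*)=O(1+\Pi(Y,a)/(pP_th_t))$.
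\end{proof}

We can now define the next amplification factor. For integers $j\in\mathcal J$, let $\omega_j$ be proportional to $\sum_{u\in W}\pi_u(a,M_t(u),j)$, with $\sum_j\omega_j=1$. Put
\[
\Lambda=\sum_{j}\omega_j(j-\lambda_t)=\Theta(h_t),\qquad P_{t+1}=\Lambda P_t .
\]
This is determined by $\cF_{t+1}$. By Lemmas~\ref{lem:count}(a) and~\ref{lem:mass},
\begin{equation}\label{eq:growth}
|R_{t+1}(a)|\sim\Pi(W,a)=\Theta(dP_{t+1}).
\end{equation}
The constants in the last two displays do not depend on the constants in (H1), which enter only the error terms. So they do not deteriorate with $t$.

\begin{lemma}\label{lem:step}
On $\cE_t$, w.v.h.p.\ (H1) and (H3)--(H6) hold at time $t+1$.
\end{lemma}

\begin{proof}
\textbf{Active labels keep their vertices.}
Let $b$ be active at time $t+1$, so that $P_th_tx_b=O(\zeta)$. Let $w\in S_{t-1}(b)$. By (H5), $X_t(w,b)\ge\lambda_t+L^{0.1}h_t$. By Lemma~\ref{lem:threshold}, this beats every label $c$ for which $(w,c)$ is $t$-open.

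Now let $c\ne b$ and $w\in U_{t-1}(c)$. Let $w\in R_{r+1}(b)$ with $r\equiv t$. By (H1), $w$ holds $b$ at times $r+1,r+3,\dots,t-1$. So $w\in U_{r+1}(c)\setminus S_{r+1}(c)$, which shows that $r\ge2$ and that $c$ is inactive at time $r+1$. By Lemma~\ref{lem:inactive}(a) and (H2),
\[
X_t(w,c)\le M_r(w)+k_t\le\lambda_r+L^{0.01}h_r+k_t .
\]
So $b$ wins at $w$, and $S_{t+1}(b)=U_{t+1}(b)$. With~\eqref{eq:growth}, this gives $s_{t+1}=\Theta(dP_{t+1})$ and $s_{t-1}\le s_{t+1}/L$.

\smallskip\noindent\textbf{The rest of (H1).}
Let $b\ne a$ be active at time $t$, and put $\phi=\phi_t(b)$. By Lemma~\ref{lem:count}(a), the ratios $|R_{t+1}(b)|/|R_{t+1}(a)|$ and $\Pi(W,b)/\Pi(W,a)$ differ by
\[
O\Big(\frac{L^{0.51}}{\sqrt{dP_{t+1}}}\Big)+\tO(n^{0.01}pP_{t+1})\le\frac{P_{t+1}}{L^{0.9}\sqrt d}\le L^{-0.3}\min\{P_{t+1}x_b,\zeta\}.
\]
Here we used $P_{t+1}=\Omega(L^{0.99})$,~\eqref{eq:range}, Lemma~\ref{lem:first}(d) and the regularity of $t$.

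If $b$ is active at time $t+1$, then $h_t\phi=O(\zeta)$. Lemma~\ref{lem:ideal}(a) gives $\Pi(W,b)/\Pi(W,a)=1-\Lambda\phi(1+O(\zeta))$. The vertices kept from time $t-1$ have weight at most $1/L$, and $\phi_{t-1}(b)\le\phi$ if $t\ge2$. So $\phi_{t+1}(b)=\Lambda\phi(1+O(\zeta))$. This suffices, since $\zeta=o(L^{-0.015})$.

If $b$ is inactive at time $t+1$, then $\phi\ge0.99\zeta/\Lambda$. Lemma~\ref{lem:ideal}(a) gives
\[
\frac{\Pi(W,b)}{\Pi(W,a)}\le\sum_j\omega_je^{-0.98\zeta(j-\lambda_t)/\Lambda}+n^{-11}=1-0.98\zeta+O(\zeta^2).
\]
A label that is already inactive at time $t$ has $o(s_{t+1})$ recruits, by Lemma~\ref{lem:crude}(b). In both cases $|U_{t+1}(b)|\le s_{t-1}+(1-0.9\zeta)s_{t+1}$, so $\phi_{t+1}(b)\ge\zeta/2$.

\smallskip\noindent\textbf{Property (H3).}
Every recruit forms a heavy pair with its new label. W.v.h.p.\ the $G^+$-neighborhood of $w$ has size $O(d)$ and contains $\tO(\lambda_r)$ vertices of $R_r(c)$. We apply Lemma~\ref{lem:crude}(b) three times, with $\mu$ equal to
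\[
O(\Gamma L^{1.1}\lambda_{t+1}),\qquad O(\Gamma L^{1.1}s_rs_{t+1}/n),\qquad \tO(\lambda_r\rho_t).
\]
The first two give the first two bounds. If $t+1$ is moderate, the third is $\tO(h_r\rho_{t+1})\le n^{-0.005}\kappa_r$, which gives the last bound.

\smallskip\noindent\textbf{Property (H4).}
Apply Lemma~\ref{lem:crude}(b) to the pairs $(u,c)$ where $u$ is a $G^+$-neighbor of $w$. Apply it also to all $t$-open pairs $(u,c')$ where $u$ is such a neighbor in $S_{t-1}(c)$. For the events that make $u$ exceptional, we get
\[
\mu=\tO(d\rho_t+\lambda_tK\rho_t)\,e^{-\Omega(\zeta h_t)}\le\exp(-L^{0.96}).
\]
So (H4) fails with probability $\exp(-\Omega(L^{1.01}))+n^{-\omega(1)}$.

\smallskip\noindent\textbf{Property (H5).}
Fix $b$ active at time $t$ and $w\in S_t(b)$, and take $Q=\{b\}$. We apply Lemma~\ref{lem:seq}(b) to the indicators $\one[w\in N(u)]J(u,b)$, whose sum is at most $|N(w)\cap S_{t+1}(b)|$. Let $q_u$ be the positive part of the bound in Lemma~\ref{lem:resample}(b) at $z=I_u$. We may take $q=\rho_t\theta_t/s_t$ and $m=\tO(s_t)$.

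Suppose that $t+1$ is moderate and $P_{t+1}h_{t+1}x_b\le1$. Then $\phi_{t+1}(b)\le2/h_t$, and $\tO(n^{1.01}\rho_t^2)=o(s_{t+1}/h_t)$. By Lemma~\ref{lem:count}(a), $\Pi(W,b)\ge(1-O(1/h_t))s_{t+1}$. Using $I_u\le M_t(u)$ and~\eqref{eq:errsum}, we get
\[
\sum_uq_u-qmL^3-1\ge\frac{\theta_t-3k_t}{s_t}\Big(1-O\Big(\frac1{h_t}\Big)\Big)s_{t+1}-1=\lambda_{t+1}+\Omega(h_t^2).
\]
The last step uses $\theta_t-3k_t=\lambda_t+\Omega(h_t)$, $\lambda_{t+1}=\Theta(\lambda_th_t)$ and $1/h_t=o(h_t/\lambda_t)$. By~\eqref{eq:h}, $h_{t+1}=O(h_t^{3/2})$, so the right-hand side exceeds $\lambda_{t+1}+2L^{0.1}h_{t+1}$.

Now apply Lemma~\ref{lem:seq}(b) with $x=L^{0.1}h(ps)$ and $\mu=ps+2x$, for each possible value $s\ge s_t$ of $s_{t+1}$. Since $x^2/\mu=\Omega(L^{1.09})$, property (H5) follows.

\smallskip\noindent\textbf{Property (H6).}
By Lemma~\ref{lem:crude}(b), a test set $Y$ contains $o(\zeta|Y|)$ lucky vertices. The labels active at time $t+1$ lie in $Q=\{b:P_th_tx_b\le C\zeta\}$, for a constant $C$. By Lemma~\ref{lem:first}(b), $|Q|=O(\zeta/(pP_th_t))$. By Lemmas~\ref{lem:ideal}(a) and~\ref{lem:mass}, $\Pi(Y,Q)=O(\zeta|Y|)$. Lemma~\ref{lem:count}(b) completes the proof.
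\end{proof}

\subsection{The seeds}

Only (H7) remains. The next lemma implies it at time $t+1$, because $s_{t+1}=\Theta(h_ts_t)$. Together with Lemmas~\ref{lem:threshold} and~\ref{lem:step}, this proves Proposition~\ref{prop:step}. Probabilities are now unconditional unless stated otherwise.

\begin{lemma}\label{lem:seeds}
For each $t$, the probability that $\cE_t$ holds, $t$ is regular and $|A^*_{t+1}(b)|>L^{-0.1}n^{0.01}h_t^2s_t^2/n$ for some $b$ is $O(n^{-2})$.
\end{lemma}

\begin{proof}
\textbf{The first step.}
Condition on the sets $S_1(c)$ and on the graph induced on $A$, with an outcome compatible with $\cE_1$. The pairs between a seed $v$ and $S_1(c)$ are present independently with probability $p$ if $c<v$, and are absent if $c>v$.

If $v\le1/p$, then $M_1(v)\ge|S_1(v)|>\theta_1$. If $v>1/p$, consider the $\Theta(L^{1.1}/\rho_1)$ labels with $h_1x_c\le1$. They are all smaller than $v$. By Lemma~\ref{lem:tail}(d), each has score above $\theta_1$ at $v$ with probability $\Omega(\rho_1)$. So w.v.h.p.\ $M_1(v)>\theta_1$ for all seeds.

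Only $O(L^2)$ seeds are within distance two of $b$ inside $A$. By~\eqref{eq:tails}, each other seed has $Z_1(v,b)\ge\theta_1-1$ with probability at most $\Gamma\rho_1$, independently. So w.v.h.p.\ $|A_2^*(b)|=\tO(K\rho_1)=\tO(h_1)$, which suffices.

\smallskip
We now prove the lemma with $t+1$ in place of $t$, where $t\ge1$. If $t$ is not early, then on $\cE_{t+1}$,
\[
h_{t+1}^2s_{t+1}^2/n\ge nd\rho_t^3/L^3\ge n^{-0.006}K/L^5,
\]
and the claim is trivial. So let $t$ be early. Fix $b$ and put $\eta=0.001$.

\smallskip\noindent\textbf{Discarding a few seeds.}
Write $f_r$ and $\err_r$ for the functions $f$ and $\err$ at time $r$. For a seed $v$, call $(v,c)$ \emph{clean} at step $r$ if
\[
\sum_{u\in N(v)\cap W}f_r(u,c)\le n^{-2\eta}h_r^2/\rho_r .
\]
Call $v$ \emph{plain} if $v\ne b$, $v\notin\bigcup_{r\le t+1}A_r(b)$, $v$ has no neighbor in $A_{t+1}(b)$, and $(v,b)$ is clean at all steps $r\le t$.

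On $\cE_{t+1}$, the first three conditions exclude $O(Ln^{0.01}s_{t+1}^2/n)$ seeds. For any other seed, (H7) and the codegree bound show that edges ending in $A$ contribute $\tO(n^{0.01}\lambda_r^2)$ to the sum for $(v,b)$. This is less than half of the allowance, since $\lambda_r\rho_r\le d\rho_r^2\le d^{-1/3}$. Edges ending in $S_r(b)$ contribute $\tO(\lambda_rs_r)$ in total over all seeds. So cleanliness excludes a further $\tO(n^{2\eta}s_t\rho_t)$ seeds. In all, $O(Ln^{0.01}s_{t+1}^2/n)$ seeds are not plain. This is negligible, since $h_{t+1}^2\ge L^{1.9}$.

\smallskip\noindent\textbf{Reduction to a moment bound.}
Fix $m=10^4$, distinct seeds $v_1,\dots,v_m\ne b$, and a power of two $\rho\in[p,n^{-2\eta}d^{-2/3}]$. Put
\[
q=\lceil n^{-\eta}/(d\rho^2)\rceil,\qquad k=L^{0.1}+n^{-\eta}\sqrt{d\rho}.
\]
Let $\mathcal X$ be the event that $\cE_{t+1}$ holds, $t$ is early, $\rho\le\rho_t<2\rho$, and all the $v_i$ are plain and lie in $A^*_{t+2}(b)$. We will show that
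\begin{equation}\label{eq:moment}
\Prob(\mathcal X)\le(n^{o(1)}/q)^m .
\end{equation}
Given this, apply Markov's inequality to the number of such $m$-tuples, and sum over $b$ and $\rho$. Except with probability $n^{-9+o(1)}$, each set $A^*_{t+2}(b)$ then contains at most $n^\eta K/q=\tO(n^{2\eta}s_{t+1}^2/n)$ plain seeds. This proves the lemma.

We will use two facts repeatedly. First, consider a sum of independent indicators, or a count as in Lemma~\ref{lem:crude}(b). If its mean is $\tO(n^{-\eta}k)$, then it is w.v.h.p.\ at most $k$. Second, since $h_r=\tO(\sqrt{d\rho})$, a pair $(v,c)$ that is clean at step $r\le t$ satisfies
\begin{equation}\label{eq:clean}
\sum_{u\in N(v)\cap W}\err_r(u,c)=\tO(d\rho^2+n^{-2\eta}h_r)=\tO(n^{-\eta}k).
\end{equation}

\smallskip\noindent\textbf{The last generation of recruits.}
Condition on a history $\cF_t$ with $\Prob(\mathcal X\mid\cF_t)>0$. By~\eqref{eq:f}, the pair $(v_i,c)$ is clean at step $t$ for all but $\tO(n^{2\eta}d\rho)$ labels $c$. This number is $o(q)$, since $d^2\rho^3\le n^{-6\eta}$. So, among the $2q$ labels with the smallest $x_c$, we can choose a set $Q'$ of $q$ labels that are clean for every $v_i$ and differ from $b,v_1,\dots,v_m$.

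By Lemma~\ref{lem:first}(b), these labels have $x_c=O(qp+L/\sqrt d)$. Hence $P_th_tx_c=O(q\rho+1/L)=o(1)$, and
\begin{equation}\label{eq:close}
d\rho\cdot P_th_tx_c=O\big(d\rho^2q+L\sqrt{d\rho}\,\rho^{3/2}/p\big)=\tO(n^{-\eta}k).
\end{equation}

Let $Q=Q'\cup\{b\}$ if $b$ is active, and $Q=Q'$ otherwise. We use the coupling~\eqref{eq:couple}. If $b$ is inactive, we add independent uniform variables $\upsilon(u,b)$. Let $Y_i$ be the set of vertices of $W_Q$ adjacent to $v_i$ and to no other $v_j$. By (H3) and the codegree bound,
\begin{equation}\label{eq:rest}
\rho\,|(N(v_i)\cap W)\setminus Y_i|=\tO(\rho q\lambda_t)=\tO(n^{-\eta}).
\end{equation}
For $c\in Q'\cup\{b\}$, let $V_i(c)$ count the $u\in Y_i$ with $\upsilon(u,c)\le\pi_u(a,I_u)$. Given $\cG_Q$, these variables are independent. For fixed $i$ they have the same law, whose mean we call $\mu_i$. We claim that w.v.h.p., on $\mathcal X$,
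\begin{equation}\label{eq:V}
\begin{split}
X_{t+1}(v_i,c)&\ge V_i(c)-2k\qquad\text{for all }c\in Q',\\
X_{t+1}(v_i,b)&\le|N(v_i)\cap U_{t-1}(b)|+V_i(b)+2k .
\end{split}
\end{equation}
For the first line, Lemma~\ref{lem:ideal}(a),~\eqref{eq:clean} and~\eqref{eq:close} show that all but $k$ of the vertices counted by $V_i(c)$ have $J(u,c)=1$. Such a vertex adopts $c$ unless a second label of $Q$ is heavy at it. In $G^+$, the number of those vertices is bounded by a sum of independent indicators with mean $\tO(d\rho^2q)=\tO(n^{-\eta})$.

For the second line, a plain seed receives votes for $b$ only from $U_{t-1}(b)\cup R_{t+1}(b)$. If $b$ is inactive, use (H4). If $b$ is active, use $\pi_u(b,z)\le\pi_u(a,z)+n^{-12}$ and~\eqref{eq:clean} inside $Y_i$. Outside $Y_i$, use~\eqref{eq:rest} and Lemma~\ref{lem:crude}(b). This proves~\eqref{eq:V}.

On $\mathcal X$, the label $b\ne v_i$ is within $1$ of winning at $v_i$. So the label $v_i$ is held by less than a $0.6$ fraction of $N(v_i)\cap W$ at time $t+1$. By Lemma~\ref{lem:mass},~\eqref{eq:rest} and $I_u\le M_t(u)$, we may therefore assume that $\mu_i\ge\bar\mu$ for all $i$. Here $\bar\mu$ is a fixed small multiple of $d\rho/L^{1.1}$, and the assumption is $\cG_Q$-measurable. Lemma~\ref{lem:tail}(b) then applies to each $V_i(b)$ with a common deterministic $y=1+O(h(\bar\mu)/\bar\mu)$. By~\eqref{eq:h}, $y^{O(tk)}=n^{o(1)}$.

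Let $\tau_i$ be the largest integer with $\Prob(V_i(b)\ge\tau_i\mid\cG_Q)\ge L^2/q$. W.v.h.p.\ some $c\in Q'$ has $V_i(c)\ge\tau_i$. By~\eqref{eq:V}, the event $\mathcal X$ then forces
\[
V_i(b)\ge\tau_i+1-|N(v_i)\cap U_{t-1}(b)|-5k\qquad\text{for all }i.
\]
Put $F=\sum_i|N(v_i)\cap U_{t-1}(b)|$. Independence and Lemma~\ref{lem:tail}(b) give
\begin{equation}\label{eq:lastgen}
\Prob(\mathcal X\mid\cF_t)\le\min\big\{1,(n^{o(1)}/q)^my^{F}\big\}+n^{-\omega(1)} .
\end{equation}

\smallskip\noindent\textbf{The older generations.}
Write $F=\sum_rF_r$, where $F_r=\sum_i|N(v_i)\cap R_{r+1}(b)|$ and $0\le r\le t-2$ with $r\equiv t$. Let $r\ge1$, and condition on a history $\cF_r$ with $\Prob(\mathcal X\mid\cF_r)>0$. Outside an event of probability $n^{-\omega(1)}$, on $\mathcal X$ the variable $F_r$ is at most $O(k)$ plus a variable with law $\Bin(\lceil2md\rceil,\rho_r)$.

Indeed, if $b$ is inactive at time $r$, this follows from (H4). Otherwise, use~\eqref{eq:couple} with $Q=\{b\}$, together with $\pi_u\le\rho_r$ and~\eqref{eq:clean}. Only $\tO(\lambda_r)$ neighbors of the $v_i$ in $W$ are not candidates or are adjacent to two of the $v_i$. These are handled by Lemma~\ref{lem:crude}(b), since $\lambda_r\rho_r=O(d^{-1/3})$. For $r=0$, the same domination holds with $\rho_0=p$, by conditioning on $N(b)\supseteq S_1(b)$.

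On $\mathcal X$ we have $\bar\mu=\Theta(\lambda_{t+1})$ and $d\rho_r=O(L^{1.1}\lambda_{t-1})$. Using $h_{j+1}=O(h_j^{3/2})$ twice,
\[
(y-1)d\rho_r=O\Big(\frac{L^{1.1}h_{t+1}}{h_th_{t-1}}\Big)=O\big(L^{1.1}h_{t-1}^{-1/4}\big)\le L^{0.9}.
\]
So averaging over $F_r$ turns a bound of the form $\min\{1,\alpha y^{F_r}\}$ into
\[
\min\big\{1,\alpha\,y^{O(k)}e^{O(L^{0.9})}\big\}+n^{-\omega(1)}.
\]
Apply this to~\eqref{eq:lastgen} for $r=t-2,t-4,\dots$ in turn. As $t\le L^{0.01}$, the total factor is $n^{o(1)}$. This proves~\eqref{eq:moment}.
\end{proof}

\subsection{The last rounds}

\begin{proof}[Proof of Proposition~\ref{prop:end}]
Suppose that $\cE_t$ holds and $t$ is not regular. As in~\eqref{eq:final}, $\lambda_th_t\ge n^{0.24}$, so $h_t=\sqrt{\lambda_tL}\ge n^{0.07}$. Since $1$ is regular, we have $t\ge2$ and $P_t=O(\sqrt d/L^2)$. By (H1), (H7) and Lemma~\ref{lem:first}(d), every $b\ne a$ satisfies
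\[
\phi_t(b)\ge2\delta\quad\text{and}\quad|A_t(b)|=o(\delta s_t),\qquad\text{where }\delta=\frac{P_t}{4L^{0.6}\sqrt d}.
\]
If $P_th_t\ge L^3\sqrt d$, then $\delta^2\lambda_t\ge L^2$, and Lemma~\ref{lem:robust} gives consensus at time $t+4$.

Otherwise $L^{-2}\sqrt d<P_th_t<L^3\sqrt d$, and $t$ is moderate. Condition on the history. We claim that w.v.h.p.
\begin{equation}\label{eq:window}
|S_{t+1}(b)|\le(1-\Omega(L^{-4}))s_{t+1}+\tO(s_t)\qquad\text{for all }b\ne a .
\end{equation}
Since $|U_{t-1}(b)|\le s_t$, it suffices to count recruits.

Let $b$ be inactive. By Lemmas~\ref{lem:resample}(c) and~\ref{lem:seq}(a), all but $\tO(s_t)$ vertices of $W$ have $Z_t(u,a)\ge\lambda_t-Lh_t$. By Lemma~\ref{lem:crude}(a) and Chernoff's bound, every $t$-open pair $(u,b)$ has score at most $(1-\zeta/3)\lambda_t$. So $b$ has $\tO(s_t)$ recruits.

Now let $b$ be active, and take $Q=\{a,b\}$. Let $\bar Z_a,\bar Z_b$ be independent, with $\bar Z_c$ distributed as $\Bin(|S_t(c)|,p)+\xi$. For $u\in W_Q$, put $I'_u=\max_{c\notin Q}Z_t(u,c)$. Treating $I'_u$ as fixed, let
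\[
q_u(a)=\Prob(\bar Z_a>\max\{\bar Z_b,I'_u\}),\qquad q_u(b)=\Prob(\bar Z_b>\max\{\bar Z_a,I'_u\}).
\]
Condition on everything outside the two blocks of $u$, and apply Lemma~\ref{lem:resample}(c) to one block after the other. W.v.h.p., the conditional probability that $u$ adopts $c\in Q$ is $(1+O(n^{-0.03}))q_u(c)+\tO(s_t/n)$. Since $L\sqrt n=\tO(s_t)$, Lemma~\ref{lem:seq}(a) gives
\[
|S_{t+1}(c)|=(1+O(n^{-0.03}))\sum_{u\in W_Q}q_u(c)+\tO(s_t)\qquad\text{for }c\in Q.
\]
So it suffices to show that $q_u(a)\ge(1+\Omega(L^{-4}))q_u(b)-n^{-\omega(1)}$.

The means of $\bar Z_a$ and $\bar Z_b$ differ by $\lambda_t\phi_t(b)=\Omega(L^{-3.1}\sqrt{\lambda_t})$. So we can couple $\bar Z_a$ with a copy of $\bar Z_b$ that it exceeds w.v.h.p.\ by at least $x=\lceil L^{-4}\sqrt{\lambda_t}\rceil$. Put $H(z)=\Prob(\bar Z_b>z)$ and $M=\max\{\bar Z_b,I'_u\}$. Then
\[
q_u(b)\le\E H(M),\qquad q_u(a)\ge\E H(M-x)-n^{-\omega(1)}.
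\]
The upper tail of a binomial variable $X$ is log-concave, so $\Prob(X\ge j-x+1)/\Prob(X\ge j)$ is nondecreasing in $j$. For our variable and $j$ near the mean, this ratio is $1+\Omega(L^{-4})$ by the local limit theorem. Hence $H(z-x)\ge(1+\Omega(L^{-4}))H(z)$ whenever $z$ is at least the median $z_0$ of $\bar Z_b$.

The event $M\ge z_0$ contributes at least a quarter of $\E H(M)$. This is clear if $I'_u\ge z_0$. Otherwise it contributes exactly $1/8$, while $\E H(M)\le1/2$. This proves~\eqref{eq:window}.

It remains to bound $s_{t+1}$ from below. By Lemma~\ref{lem:robust}, only $o(n)$ vertices adopt labels with $\phi_t(b)\ge L^3/h_t$. The other labels have $x_b\le2L^5/\sqrt d$, so there are $O(L^5/(p\sqrt d))$ of them. Hence some set $S_{t+1}(c)$ has size $\Omega(d^{3/2}/L^5)$. On the other hand, $s_t=O(L^3d^{3/2}/h_t)$ and $K=\tO(s_t)$ are smaller by a power of $n$.

By~\eqref{eq:window}, we get $s_{t+1}=\Omega(d^{3/2}/L^5)$. Every other class, seeds included, has size at most $(1-L^{-5})s_{t+1}$. Lemma~\ref{lem:robust} now gives consensus on $a$ at time $t+5$.
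\end{proof}

\end{document}
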